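\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Tails and iterated logarithm laws of the true self-repelling motion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dumaz's tail estimate and law of the iterated logarithm for the true self-repelling motion, with the sharp constant, for both small and large times. The lower bounds rest on one estimate for a reflected Brownian motion and on the monotonicity of local time. The same argument gives the corresponding results for the height process.
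\end{abstract}

\section{Introduction}

The true self-repelling motion (TSRM) of T\'oth and Werner \cite{TW} is a continuous process $(X_t,t\ge0)$ on the line that is driven away from the places it has visited most. Its occupation measure up to time $t$ has a continuous density $L_t$, the local time. Informally, $X$ slides down the slope of $\Gamma_0+L_t$, where $\Gamma_0$ is an initial profile. We consider the stationary version, in which $\Gamma_0$ is a two-sided Brownian motion. The position $X_t$ grows like $t^{2/3}$, and the height $H_t=\Gamma_0(X_t)+L_t(X_t)$ like $t^{1/3}$.

The extreme behavior of the TSRM was determined by Dumaz \cite{D}. Let $a_1'<0$ be the largest zero of the derivative of the Airy function, and put $\kappa=2|a_1'|^3/27$. She proved that $\PP(X_1>x)=\exp(-2\kappa x^3+O(\ln x))$ and that, almost surely,
\[
\limsup\frac{X_t}{t^{2/3}(\ln|\ln t|)^{1/3}}=(2\kappa)^{-1/3},
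\]
both as $t\to\infty$ and as $t\to0$. She also obtained analogues for $H$, with unspecified constants. Our purpose is to prove these results more simply.

The difficulty lies in the lower bounds. In \cite{D} they come from arranging several curves of the Brownian web, the system of coalescing Brownian motions underlying the TSRM. Four curves are used to keep $X$ beyond $x$ until time $1$. For the iterated logarithm, independence is obtained in nested rectangles of the plane, where the true profiles are replaced by auxiliary curves; these must then be made to coalesce with the true ones. Dumaz and T\'oth \cite{DT} later found a second route to the tail of $X_1$, through an explicit series for its density. We know of no other proof of the law of the iterated logarithm.

Two observations make these constructions unnecessary. First, by scaling, $\PP(X_1>x)$ is at least the mean time spent beyond $x$ before time $1$, and this mean involves only one profile at a time. Second, if $X$ reaches $y$ having left little local time at a point $x<y$, then the time it has spent to the left of $x$ is bounded by a quantity that depends only on the web to the left of $x$. The rare events can therefore be placed in disjoint vertical strips, where they are independent, and the rest of the web only has to behave typically.

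From \cite{D} we keep the representation of times as Brownian areas, the scheme of the upper bounds for $X$, and the use of a Brownian bridge in Lemma~\ref{lem:Z}. Reading the law of the position from inverse local times goes back to T\'oth \cite{T}, and is the starting point of \cite{DT}. Lemma~\ref{lem:BC} is a form of the classical Feller--Chung lemma. No result of \cite{D} or \cite{DT} is assumed.

Section~\ref{S2} recalls the construction and proves the Brownian estimate. The tail of $X_1$ is treated in Section~\ref{S3} and the law of the iterated logarithm in Section~\ref{S4}. Section~\ref{S5}, which is not needed for the results on $X$, deals with the height.

\section{Preliminaries and notation}\label{S2}

Throughout, $B$ is a standard Brownian motion started at $0$, and $Z^\ell=|\ell+\sqrt2B|$. The letters $c,C$ denote positive absolute constants that may change from line to line.

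\subsection{The Brownian web}

We use the following standard facts; see \cite{TW,STW} and the survey \cite{SSS}. From every $(x,h)\in\R^2$ starts a forward line $(\Lambda_{x,h}(z),z\ge x)$. Finitely many such lines are Brownian motions that move independently until they meet, and then coalesce. We take the version that is left-continuous in $h$. The backward lines are defined by
\begin{equation}\label{dual}
\Lambda_{x,h}(z)=\sup\{h':\Lambda_{z,h'}(x)<h\},\qquad z<x,
\end{equation}
and have the law of the mirror image of the forward lines. The law of the web is invariant under translations and under the scalings $(x,h)\mapsto(a^2x,ah)$. The initial profile is $\Gamma_0=\Lambda_{0,0}$.

\emph{Markov property.} Let $\cF_{x,y}$ be generated by the variables $\Lambda_{z,h}(z')$ with $x\le z\le z'\le y$, and write $\cF_y=\cF_{-\infty,y}$. Intervals with disjoint interiors give independent $\sigma$-fields. For fixed $x\ge0$, almost surely $\Gamma_0$ coincides on $[x,\infty)$ with the forward line from $(x,\Gamma_0(x))$.

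\emph{Reflection} \cite{STW}. Fix $y>0$ and $h$. Given $\Gamma_0$ with $\Gamma_0(y)<h$, the curve $\Lambda_{y,h}$ is obtained by running independent Brownian motions to the left and to the right of $(y,h)$. It is reflected above $\Gamma_0$ in Skorokhod's sense over $[0,y]$. On each side of this interval it merges with $\Gamma_0$ at their first contact.

\subsection{Local times of the TSRM}

For $y\in\R$ and $\ell>0$, set
\[
D_{y,\ell}=\Lambda_{y,\Gamma_0(y)+\ell}-\Gamma_0,\qquad \tau_{y,\ell}=\int_\R D_{y,\ell}(z)\,dz<\infty .
\]
The process $(X,H)$ is constructed from the web in \cite[Sections 3, 4 and 10]{TW}; a detailed account covering the Brownian initial profile is given in \cite{M}. It is continuous and starts at $(0,0)$, and $X$ has the same law as $-X$. Scaling the web by $a$ multiplies time, position and height by $a^3$, $a^2$ and $a$ respectively. The local time $L_t(y)$ is continuous and nondecreasing in $t$, and the Ray--Knight theorem states that
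\begin{equation}\label{RK}
X_{\tau_{y,\ell}}=y,\qquad L_{\tau_{y,\ell}}=D_{y,\ell}.
\end{equation}
In particular $L_{\tau_{y,\ell}}(y)=\ell$. For Borel $f\ge0$, the occupation formula reads
\begin{equation}\label{occ}
\int_0^tf(X_s,H_s)\,ds=\int_\R\int_0^{L_t(y)}f(y,\Gamma_0(y)+l)\,dl\,dy .
\end{equation}
We write $\sigma_y$ for the first time at which $X$ hits $y$.

\begin{lemma}\label{lem:D}
Fix $0\le x<y$ and $\ell>0$, and let $D=D_{y,\ell}$.
\begin{enumerate}
\item[(i)] The process $(D(y-s),s\in[0,y])$ has the law of $Z^\ell$ on $[0,y]$. Given this process, $(D(-s),s\ge0)$ and $(D(y+s),s\ge0)$ are independent copies of $Z^{D(0)}$ and $Z^\ell$, stopped at their first zeros.
\item[(ii)] The process $\big((D(z),\Gamma_0(z)-\Gamma_0(x)),z\in[x,y]\big)$ is $\cF_y$-measurable and independent of $\cF_x$. On $(-\infty,y]$, both $D$ and $\Gamma_0$ are $\cF_y$-measurable.
\end{enumerate}
\end{lemma}

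\begin{proof}
The reflection rule also applies to the height $h=\Gamma_0(y)+\ell$: approximate it from below by countably valued functions of $\Gamma_0$, and use left-continuity. Let $V_s=\Gamma_0(y-s)-\Gamma_0(y)$, and let $W$ be the Brownian motion, independent of $\Gamma_0$, that drives the backward line. Then
\begin{equation}\label{sk}
(D(y-s),s\in[0,y])\ \text{ is the Skorokhod reflection at $0$ of }\ \ell+W-V.
\end{equation}
Outside $[0,y]$, $D$ evolves as the difference of two fresh Brownian motions until it vanishes. This gives (i).

By \eqref{dual}, the part of a backward line lying in a vertical strip is determined by the forward lines in that strip. This gives the measurability statements. It also shows that the process in (ii) is a fixed functional of the web in $[x,y]\times\R$, shifted vertically by $-\Gamma_0(x)$. The web in this strip is independent of $\cF_x$ and its law is shift invariant, while $\Gamma_0(x)$ is $\cF_x$-measurable. Hence the shifted web is independent of $\cF_x$ too.
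\end{proof}

\subsection{A Brownian estimate}

Let $A$ be the integral of the absolute value of a standard Brownian bridge on $[0,1]$, and let $G(\eps)=\PP(A\le\eps)$. The next lemma is classical, and sharper forms are known (see \cite{J}). For completeness we include a proof, which starts from the Feynman--Kac formula as in \cite{K}.

\begin{lemma}\label{lem:G}
As $\eps\to0$, $G(\eps)=\exp(-\kappa\eps^{-2}+O(\ln(1/\eps)))$.
\end{lemma}

\begin{proof}
The operator $-\frac12\frac{d^2}{dz^2}+|z|$ has discrete spectrum. Its ground state is the positive function $\mathrm{Ai}(2^{1/3}|z|+a_1')$, with eigenvalue $\mu=2^{-1/3}|a_1'|$. Its heat kernel at $(0,0)$ and time $T$ equals $(2\pi T)^{-1/2}\EE e^{-T^{3/2}A}$. The eigenfunction expansion therefore gives
\[
\EE e^{-\lambda A}\sim c\lambda^{1/3}e^{-\mu\lambda^{2/3}}\qquad(\lambda\to\infty).
\]
The minimum of $\lambda\eps-\mu\lambda^{2/3}$ is $-\kappa\eps^{-2}$, attained at $\lambda=(2\mu/(3\eps))^3$. The upper bound follows from Markov's inequality.

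Gaussian measures are log-concave \cite{Bo}, so $\ln G$ is concave. Now let $\lambda$ be its right derivative at $\eps$, which tends to infinity as $\eps\to0$. Then $a\mapsto e^{-\lambda a}G(a)$ is maximal at $\eps$, whence
\[
\EE e^{-\lambda A}=\int_0^\infty\lambda e^{-\lambda a}G(a)\,da\le\lambda e^{-\lambda\eps}G(\eps)+e^{-\lambda}.
\]
For small $\eps$ this yields $G(\eps)\ge c\lambda^{-2/3}\exp(\lambda\eps-\mu\lambda^{2/3})$. Since $G\le1$, we must have $\lambda\le(2\mu/\eps)^3$, and so $G(\eps)\ge c\eps^2e^{-\kappa/\eps^2}$.
\end{proof}

\begin{lemma}\label{lem:Z}
For all large $u$:
\begin{enumerate}
\item[(i)] for every $\ell>0$, $\ \PP\big(\int_0^uZ^\ell_s\,ds\le1\big)\le u^Ce^{-2\kappa u^3}$;
\item[(ii)] for $\ell=u^{-4}$ and every $r\in(0,u]$,
\[
\PP\Big(\int_0^rZ^\ell_s\,ds\le1-u^{-3},\ Z^\ell_r<2\ell\Big)\ge u^{-C}e^{-2\kappa u^3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
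On $[0,r]$ write $B_s=b_s+(s/r)B_r$. The bridge $b$ is independent of $B_r$, and $\int_0^r|b|$ has the law of $r^{3/2}A$.

Anderson's inequality \cite{An} says that adding a deterministic function to a centered Gaussian process cannot increase the probability of a symmetric convex set. Applied given $B_r$, with $r=u$, it bounds the probability in (i) by $G(1/\sqrt{2u^3})$.

If $\sqrt2|B_r|<\ell$, then $Z^\ell_r<2\ell$ and $Z^\ell\le\sqrt2|b|+2\ell$ on $[0,r]$. As $2\ell r\le2u^{-3}$, the probability in (ii) is at least
\[
\PP(\sqrt2|B_u|<u^{-4})\;G\big((1-3u^{-3})/\sqrt{2u^3}\big).
\]
Both claims now follow from Lemma~\ref{lem:G}.
\end{proof}

\section{The tail of $X_1$}\label{S3}

\begin{propo}\label{prop:tail}
As $x\to\infty$, both $\PP(X_1>x)$ and $\PP(\max_{t\le1}X_t>x)$ are of the form $\exp(-2\kappa x^3+O(\ln x))$.
\end{propo}

\begin{proof}
We begin with the upper bound. If $X$ exceeds $x+\eps$ before time $1$, then either $\tau_{x,\ell}\le1$, or $D_{x,\ell}$ does not vanish identically on $[x+\eps,\infty)$. By Lemma~\ref{lem:D}(i), the probability of the second alternative tends to $0$ with $\ell$. The first implies $\int_0^xD_{x,\ell}\le1$, so Lemma~\ref{lem:Z}(i) applies. Letting $\ell\to0$ and then $\eps\to0$, we get $\PP(\max_{t\le1}X_t>x)\le x^Ce^{-2\kappa x^3}$.

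For the lower bound, let $u$ be large, $\ell=u^{-4}$ and $0<y\le u$. With $D=D_{y,\ell}$, Lemmas~\ref{lem:D}(i) and~\ref{lem:Z}(ii) show that
\[
\PP\Big(\int_0^yD\le1-u^{-3},\ D(0)<2\ell\Big)\ge u^{-C}e^{-2\kappa u^3}.
\]
Given $D$ on $[0,y]$, the remaining area under $D$ has the law of $D(0)^3U+\ell^3U'$, where $U,U'$ are independent copies of the area under $Z^1$ up to its first zero. On the event above this is at most $8u^{-12}(U+U')$, which is smaller than $u^{-3}$ with probability tending to $1$. Hence
\begin{equation}\label{tau}
\PP(\tau_{y,\ell}\le1)\ge u^{-C}e^{-2\kappa u^3}\qquad(\ell=u^{-4},\ 0<y\le u).
\end{equation}
By scaling, $\PP(X_s>x)\le\PP(X_1>x)$ for $s\le1$. Moreover, $L_1(y)\ge\ell$ when $\tau_{y,\ell}\le1$. Taking $u=x+x^{-2}$, we obtain
\[
\PP(X_1>x)\ge\int_0^1\PP(X_s>x)\,ds=\int_x^\infty\EE L_1(y)\,dy\ge\ell\int_x^u\PP(\tau_{y,\ell}\le1)\,dy .
\]
Since $u^3=x^3+O(1)$, the bound \eqref{tau} concludes the proof.
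\end{proof}

\section{The law of the iterated logarithm for $X$}\label{S4}

\subsection{Statement and upper bounds}\label{S41}

Put $\psi(t)=t^{2/3}(\ln|\ln t|)^{1/3}$. This function is increasing near $0$ and near $\infty$.

\begin{propo}\label{prop:LIL}
Almost surely,
\[
\limsup_{t\to\infty}\frac{X_t}{\psi(t)}=\limsup_{t\to0+}\frac{X_t}{\psi(t)}=(2\kappa)^{-1/3}.
\]
\end{propo}

The upper bounds are routine. Fix $\lambda,\theta>1$. By scaling and Proposition~\ref{prop:tail},
\[
\PP\Big(\max_{t\le\lambda^n}X_t>\lambda^{2n/3}\Big(\frac{\theta\ln|n|}{2\kappa}\Big)^{1/3}\Big)=|n|^{-\theta+o(1)}\qquad(n\to\pm\infty),
\]
which is summable in both directions. For $t\in[\lambda^{n-1},\lambda^n]$ we have $\ln|\ln t|\sim\ln|n|$. By the Borel--Cantelli lemma, both upper limits are at most $\lambda^{2/3}(\theta/(2\kappa))^{1/3}$. Now let $\lambda$ and $\theta$ decrease to $1$.

\subsection{Lower bounds}\label{S42}

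We use the Feller--Chung argument (see \cite{CT}) in the following form. The intervals may come in any order, which lets us treat small and large times together.

\begin{lemma}\label{lem:BC}
Let the intervals $[x_n,y_n]$ be pairwise disjoint. Suppose that $\cA_n\in\cF_{y_n}$ is independent of $\cF_{x_n}$, and that $\cB_n\in\cF_{x_n}$. If $\sum\PP(\cA_n)=\infty$ and $\PP(\cB_n)\to1$, then almost surely $\cA_n\cap\cB_n$ occurs infinitely often.
\end{lemma}

\begin{proof}
Restrict all indices to a finite range $[m,M]$. Let $\cC_n$ be the event that $\cA_n$ holds and that $\cA_k$ fails whenever $x_k>x_n$. Conditioning on the $\cF_{x_k}$ from right to left shows that the $\cA_n$ are independent, and that $\cC_n$ is independent of $\cB_n$. As the $\cC_n$ partition $\bigcup\cA_n$,
\[
\PP\Big(\bigcup_{n=m}^M(\cA_n\cap\cB_n)\Big)\ge\sum_{n=m}^M\PP(\cC_n)\PP(\cB_n)
\ge\Big(1-\prod_{n=m}^M(1-\PP(\cA_n))\Big)\inf_{n\ge m}\PP(\cB_n).
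\]
Let $M\to\infty$, and then $m\to\infty$.
\end{proof}

Fix $\theta\in(0,1)$. Take $t_n=n^n$ for the limit at infinity, and $t_n=n^{-n}$ for the limit at zero. Set
\[
u_n=\Big(\frac{\theta\ln n}{2\kappa}\Big)^{1/3},\qquad y_n=t_n^{2/3}u_n,\qquad \ell_n=t_n^{1/3}u_n^{-4},\qquad x_n=\ell_n^2 .
\]
The ratio $y_n/x_n=u_n^9$ is of order $(\ln n)^3$, whereas $t_n$ and $t_{n+1}$ differ by a factor of at least $n$. The intervals $[x_n,y_n]$ are therefore disjoint for large $n$, and we consider only such $n$. Define
\begin{align*}
\cA_n&=\Big\{\int_{x_n}^{y_n}D_{y_n,\ell_n}\le(1-u_n^{-3})t_n,\quad D_{y_n,\ell_n}(x_n)<2\ell_n\Big\},\\
\cB_n&=\Big\{\int_{-\infty}^{x_n}D_{x_n,2\ell_n}\le u_n^{-3}t_n\Big\}.
\end{align*}
By Lemma~\ref{lem:D}(ii), these events have the measurability and independence required in Lemma~\ref{lem:BC}. Scaling and Lemma~\ref{lem:Z}(ii), with $r=u_n-u_n^{-8}$, give
\[
\PP(\cA_n)\ge u_n^{-C}e^{-2\kappa u_n^3}=u_n^{-C}n^{-\theta},
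\]
so that $\sum\PP(\cA_n)=\infty$. The integral in $\cB_n$ is at most $\tau_{x_n,2\ell_n}$, which has the law of $\ell_n^3\tau_{1,2}$. Thus $\PP(\cB_n)\ge\PP(\tau_{1,2}\le u_n^9)\to1$. Almost surely, then, $\cA_n\cap\cB_n$ occurs infinitely often.

Suppose that it occurs. By \eqref{RK}, the functions $D_{y_n,\ell_n}$ and $D_{x_n,2\ell_n}$ are the local times of $X$ at two instants, so one of them lies below the other everywhere. Comparing their values at $x_n$ shows that $D_{y_n,\ell_n}\le D_{x_n,2\ell_n}$. Also, $\sigma_{y_n}\le\tau_{y_n,\ell_n}$, and $X$ stays to the left of $y_n$ until $\sigma_{y_n}$. Therefore
\begin{equation}\label{key}
\sigma_{y_n}\le\int_{-\infty}^{y_n}D_{y_n,\ell_n}\le\int_{-\infty}^{x_n}D_{x_n,2\ell_n}+\int_{x_n}^{y_n}D_{y_n,\ell_n}\le t_n .
\end{equation}
Along these values of $n$, the positive times $s_n=\sigma_{y_n}$ tend to $0$ in the small-time case. In the large-time case they tend to $\infty$, because $X$ is locally bounded. In both cases $\ln|\ln t_n|\sim\ln n$, so that
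\[
\frac{X_{s_n}}{\psi(s_n)}\ge\frac{y_n}{\psi(t_n)}\longrightarrow\Big(\frac{\theta}{2\kappa}\Big)^{1/3}.
\]
Letting $\theta$ increase to $1$ completes the proof of Proposition~\ref{prop:LIL}. \qed

\medskip
\noindent\emph{Remark.} For the flat initial condition $\Gamma_0=0$, the web lives in the upper half-plane, and Lemma~\ref{lem:D} holds with $|\ell+B|$ in place of $Z^\ell$. The same proofs then give Propositions~\ref{prop:tail} and~\ref{prop:LIL} with $\kappa$ in place of $2\kappa$. The height has a different tail in that case, which we do not treat here; see \cite{D,DT}.

\section{The height process}\label{S5}

\subsection{Tail estimates}

\begin{propo}\label{prop:H}
For all large $h$ and either choice of sign,
\[
e^{-Ch^{3/2}}\le\PP(\pm H_1\ge h)\le\PP\Big(\max_{t\le1}|H_t|\ge h\Big)\le e^{-ch^{3/2}}.
\]
\end{propo}

The lower bound uses the fact that the initial profile can be tilted without changing the local times.

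\begin{lemma}\label{lem:tilt}
There is a constant $K$ such that the following holds for large $u$. Let $\ell>0$ and $0\le x<y$, with $u/2\le y-x\le u$. If an event $\cA$ is determined by $D_{y,\ell}$ and $\PP(\cA)\ge e^{-3\kappa u^3}$, then for either sign
\[
\PP\big(\cA,\ \pm(\Gamma_0(y)-\Gamma_0(x))\ge u^2\big)\ge e^{-Ku^3}.
\]
\end{lemma}

\begin{proof}
In the notation of \eqref{sk}, we have $\Gamma_0(y)-\Gamma_0(x)=Y+N$, where
\[
Y=\tfrac12(W-V)_{y-x},\qquad N=-\tfrac12(W+V)_{y-x}.
\]
Both are centered Gaussian variables with variance in $[u/4,u/2]$. The processes $W+V$ and $W-V$ are independent, so $N$ is independent of $(Y,D_{y,\ell})$. With $M=2\sqrt\kappa$, we have $\PP(|Y|>Mu^2)\le2e^{-4\kappa u^3}\le\PP(\cA)/2$. The required probability is thus at least $\frac12\PP(\cA)\,\PP(N\ge(M+1)u^2)\ge e^{-Ku^3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
Put $u=\sqrt{2h}$ and $\ell=u^{-4}$. By scaling and \eqref{occ},
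\[
\PP(\pm H_1\ge h)\ge\int_0^1\PP(\pm H_s\ge h)\,ds\ge\ell\int_{u/2}^u\PP\big(\tau_{y,\ell}\le1,\ \pm\Gamma_0(y)\ge u^2\big)\,dy .
\]
The lower bound follows from \eqref{tau} and Lemma~\ref{lem:tilt} with $x=0$.

For the upper bound we use Proposition~\ref{prop:tail} and the Gaussian tail of the Brownian maximum. Outside an event of probability at most $e^{-ch^{3/2}}$, the process $X$ stays in $I=[-\sqrt h,\sqrt h]$ up to time $1$, and both $|\Gamma_0|$ and $|\Lambda_{0,h/2}-h/2|$ are at most $h/5$ on $I$. In that case $\tau_{0,h/2}\ge h^{3/2}/5>1$. For $t\le1$, \eqref{RK} then gives $\Gamma_0(X_t)\le H_t\le\Lambda_{0,h/2}(X_t)$, and hence $|H_t|<h$.
\end{proof}

\subsection{Almost sure behavior}

\begin{corollary}
For either sign, and both as $t\to\infty$ and as $t\to0+$, the quantity
\[
\limsup\frac{\pm H_t}{t^{1/3}(\ln|\ln t|)^{2/3}}
\]
is almost surely equal to a constant in $(0,\infty)$.
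\end{corollary}

\begin{proof}
By Proposition~\ref{prop:H}, for a large enough $C$ the probabilities of the events $\{\max_{t\le2^n}|H_t|>C2^{n/3}(\ln|n|)^{2/3}\}$ are summable as $n\to\pm\infty$. This gives finiteness, as in Section~\ref{S41}.

For positivity, take $\theta<\min(1,2\kappa/K)$ in Section~\ref{S42}, and set
\[
\cA_n'=\cA_n\cap\{\pm(\Gamma_0(y_n)-\Gamma_0(x_n))\ge t_n^{1/3}u_n^2\},\qquad
\cB_n'=\cB_n\cap\{|\Gamma_0(x_n)|\le t_n^{1/3}\}.
\]
Scaling and Lemma~\ref{lem:tilt} give $\PP(\cA_n')\ge n^{-K\theta/(2\kappa)}$, and $\PP(\cB_n')\to1$ since $x_n=t_n^{2/3}u_n^{-8}$. By Lemmas~\ref{lem:D}(ii) and~\ref{lem:BC}, $\cA_n'\cap\cB_n'$ occurs infinitely often. On this event $s_n=\sigma_{y_n}\le t_n$ by \eqref{key}, and $0\le L_{s_n}(y_n)\le\ell_n$. Hence $\pm H_{s_n}\ge t_n^{1/3}(u_n^2-2)$, and $u_n^2$ is of order $(\ln|\ln t_n|)^{2/3}$.

Finally, each of the four upper limits is unchanged when the web is scaled. It remains to check that scale-invariant events are trivial. The $\sigma$-fields $\mathcal G_\eps=\cF_{-1/\eps,-\eps}\vee\cF_{\eps,1/\eps}$ together generate the web, up to null sets. Indeed, they determine the forward lines on each side of $0$, and their values at $0$ by continuity. For $x\le0<z$, the value $\Lambda_{x,h}(z)$ is then the limit in probability of $\Lambda_{\eps,\Lambda_{x,h}(0)}(z)$ as $\eps\to0$, because these two lines merge before $z$ with probability tending to $1$.

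An invariant event $\cA$ can thus be approximated arbitrarily well by an event in some $\mathcal G_\eps$, and equally well by the image of that event under any scaling. For a large scaling factor, the two approximations depend on disjoint strips and are independent. Therefore $\PP(\cA)=\PP(\cA)^2$.
\end{proof}

\end{document}
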